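\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}\newcommand{\J}{\mathcal J}\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}\newcommand{\RR}{\mathcal R}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Product-form Hadamard triples in $\R^d$]{Spectrality and non-spectrality of self-affine measures generated by product-form Hadamard triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 42C05, 52C22}

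\begin{abstract}
A probability measure on $\R^d$ is \emph{spectral} when its $L^2$-space has an orthonormal basis of exponentials. Hadamard triples generate spectral self-affine measures in every dimension (Dutkay, Haussermann and Lai), and the more general product-form Hadamard triples do so on the line (An and Lai). We decide whether these two theorems have a common extension. Adapting the normalized Ruelle operator of An, Fu and Jiang to $\R^d$, we first characterize the product-form triples that have a spectrum of the shape known on the line. We deduce that the measure is spectral if its image in the torus is not invariant under a nontrivial subtorus, and also if all powers of the matrix have irreducible characteristic polynomial. Finally, we show that the extension is false in general: for every $d\ge3$, some product-form Hadamard triple generates the normalized Lebesgue measure on a non-spectral self-similar tile.
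\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\mu$ be a Borel probability measure on $\R^d$ and write $e(t)=e^{2\pi it}$. If the functions $e(\langle\lambda,\cdot\rangle)$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$, we call $\Lambda$ a \emph{spectrum} and $\mu$ a \emph{spectral measure}. A finite set, or a set of finite positive Lebesgue measure, is called spectral if its uniform measure is.

The subject began with Fuglede's conjecture \cite{Fug} that the spectral sets are exactly the translational tiles. Tao \cite{Tao} found spectral sets that do not tile. Non-spectral tiles were found by Kolountzakis and Matolcsi \cite{KM} in dimension five, by Farkas, Matolcsi and M\'ora \cite{FMM} in dimension three, and recently by Zhang \cite{Zh} in the plane.

This paper concerns self-affine measures. Let $R\in M_d(\Z)$ be expanding, put $S=R^{T}$, and let $\D\subset\Z^d$ be finite. The measure $\mu_{R,\D}$ is the law of $\sum_{j\ge1}R^{-j}u_j$, where the $u_j$ are independent and uniform in $\D$. Its support is denoted by $T(R,\D)$. For $\LL\subset\Z^d$ with $\#\LL=\#\D$, one calls $(R,\D,\LL)$ a \emph{Hadamard triple} if
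$$(\#\D)^{-1/2}\big(e(\langle R^{-1}u,\ell\rangle)\big)_{u\in\D,\ \ell\in\LL}$$
is a unitary matrix. After the first singular example of Jorgensen and Pedersen \cite{JP}, {\L}aba and Wang \cite{LaW} proved that every Hadamard triple on the line generates a spectral measure. Dutkay, Haussermann and Lai \cite{DHL} proved the same in all dimensions.

The digits of a Hadamard triple are incongruent modulo $R\Z^d$. This excludes even $R=4$, $\D=\{0,1,8,9\}$, which gives the spectral set $[0,1]\cup[2,3]$. To include such examples, An and Lai introduced the following notion for $d=1$. We state it for general $d$.

\begin{defi}[\cite{AL}]\label{def}
Let $\A=\{a_1,\dots,a_n\}$, $\B_1,\dots,\B_n$, $\LL_1$ and $\LL_2$ be finite subsets of $\Z^d$, and put
$$\D=\bigcup_{s=1}^n(a_s+R\B_s),\qquad \LL=\LL_1\oplus\LL_2 .$$
Then $(R,\D,\LL_1\oplus\LL_2)$ is a \emph{product-form Hadamard triple} if $(R,\A,\LL_1)$, $(R,\B_s,\LL_2)$ and $(R,\A\oplus\B_s,\LL)$ are Hadamard triples for every $s$.
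\end{defi}

The sign $\oplus$ means that all the sums are distinct. An and Lai \cite{AL} proved that on the line every such triple generates a spectral measure. After a rescaling, their spectra have the shape $S^{-1}\LL_2\oplus\Gamma$ with $\Gamma\subset\Z$. An, Fu and Jiang \cite{AFJ} then determined which self-replicating sets of this shape are spectra. Further results on the line are in \cite{LWZ,YW}. The theorems of \cite{DHL} and \cite{AL} raise two problems which, to our knowledge, have been open for every $d\ge2$.

\begin{problem}\label{p1}
Does every product-form Hadamard triple in $\R^d$ generate a spectral measure?
\end{problem}

\begin{problem}\label{p2}
When does $\mu_{R,\D}$ have a spectrum $S^{-1}\LL_2\oplus\Gamma$ with $\Gamma\subset\Z^d$?
\end{problem}

There are two reasons to expect a positive answer to Problem \ref{p1}.
\begin{itemize}
\item The case $\B_s=\{0\}$ is the theorem of \cite{DHL}. In general, as on the line, the law of every partial sum $\sum_{j\le k}R^{-j}u_j$ is spectral. Only the passage to the limit is in question.
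\item The shape of $\D$ in Definition \ref{def} is the one that tiling forces. Li and Rao \cite{LR} on the line, and An and He \cite{AH} in $\R^d$, showed that every integral self-affine tile has an iterated digit set of this shape, with each $\A\oplus\B_s$ a complete residue system. Problem \ref{p1} asks whether adding the dual sets $\LL_1,\LL_2$ is enough to make the tile spectral.
\end{itemize}

\subsection{Main results}
From now on $(R,\D,\LL_1\oplus\LL_2)$ is a product-form Hadamard triple. After translating, we assume $0\in\LL_1\cap\LL_2$. We write
$$\mu=\mu_{R,\D},\qquad q=\#\D,\qquad \J=\A+R\Z^d .$$
The first theorem solves Problem \ref{p2}.

\begin{theo}\label{thA}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ has a spectrum $S^{-1}\LL_2\oplus\Gamma$ with $\Gamma\subset\Z^d$;
\item[(ii)] the translates of $\mu$ by the elements of $\J$ are mutually singular.
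\end{enumerate}
\end{theo}

These conditions can fail only if the image of $\mu$ in $\T^d=\R^d/\Z^d$ is invariant under a subtorus of positive dimension. In terms of the Fourier transform, this reads as follows.

\begin{theo}\label{thB}
If $\{m\in\Z^d:\widehat\mu(m)\ne0\}$ spans $\R^d$, then $\mu$ has a spectrum $S^{-1}\LL_2\oplus\Gamma$ with $\Gamma\subset\Z^d$.
\end{theo}

Nothing is assumed about the zero set of $\widehat\mu$ away from $\Z^d$. The hypothesis often follows from the number of digits alone.

\begin{coro}\label{cor}
Suppose that $p(0)\nmid q$ for every monic irreducible factor $p\in\Z[t]$ of the characteristic polynomial of $R$. Then $\mu$ is spectral. In particular, this holds if $R=NI$ and $N\nmid q$.
\end{coro}

The next theorem also covers tiles. For $d=1$ its hypothesis is automatic, and it is the theorem of \cite{AL}.

\begin{theo}\label{thC}
If every power $R^k$, $k\ge1$, has irreducible characteristic polynomial over $\mathbb Q$, then $\mu$ is spectral.
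\end{theo}

Some hypothesis is necessary, because the answer to Problem \ref{p1} is negative.

\begin{theo}\label{thD}
For every $d\ge3$ there is a product-form Hadamard triple in $\R^d$, with $R=NI$ and all $\B_s$ equal, such that $\mu$ is the normalized Lebesgue measure on a self-similar tile and is not spectral.
\end{theo}

For $d\ge4$ the proof uses only published results. For $d=3$ it uses the preprint \cite{Zh}. We do not settle the planar cases left by Theorems \ref{thB} and \ref{thC}. Proposition \ref{cons} shows that a positive answer for all of them would imply that every finite tile of $\Z$ is spectral.

The idea behind the positive results comes from \cite{AFJ}. There the factor $S^{-1}\LL_2$ is split off, and a Ruelle operator is normalized by the weight $\frac1n\sum_s|M_{\B_s}|^2$, where $M_{\B_s}$ is the mask of $\B_s$. To keep this operator continuous, the common zeros of the masks are cancelled by polynomial division. In several variables such a division is impossible (Example \ref{ex}). We instead read the weight as the squared norm of a vector in an $n$-dimensional space, and let the operator act on the whole space.

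Section \ref{s2} collects known results and constructs this operator. Theorems \ref{thA}, \ref{thB} and \ref{thC} and Corollary \ref{cor} are proved in Section \ref{s3}. Section \ref{s4} contains an example and the proof of Theorem \ref{thD}.

\section{Preliminaries}\label{s2}

\subsection{Notation and known results}
We put $\widehat\mu(\xi)=\int e(-\langle\xi,x\rangle)\,d\mu(x)$. For a finite set $B$, let $\delta_B$ be its uniform measure and $M_B=\widehat{\delta_B}$ its mask. Thus $\widehat\mu(\xi)=\prod_{j\ge1}M_\D(S^{-j}\xi)$. We write $\D_0=\{0\}$ and $\D_k=\D+R\D+\dots+R^{k-1}\D$.

\begin{theo}[\cite{JP}]\label{JP}
A countable set $\Lambda$ is a spectrum of a compactly supported probability measure $\nu$ if and only if $\sum_{\lambda\in\Lambda}|\widehat\nu(\xi+\lambda)|^2=1$ for all $\xi$.
\end{theo}

\begin{theo}[\cite{LW}; see also {\cite[Section 2]{LLR}}]\label{LW}
Suppose that $\#\D_k=|\det R|^k$ for all $k\geq1$. Then $T=T(R,\D)$ has positive measure and $\mu_{R,\D}$ is its normalized Lebesgue measure. Moreover, there are $k\ge1$, $u\in\D_k$ and $\Lambda\subset\Z^d$ such that $T+\Lambda$ is a tiling of $\R^d$ and $\Lambda=(\D_k-u)\oplus R^k\Lambda$.
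\end{theo}

Laurent polynomials act on functions on $\Z^d$, with $z^v$ acting as translation by $v$.

\begin{theo}[\cite{KS}]\label{KS}
If a function $\Z^d\to\{0,1\}$ is annihilated by a nonzero Laurent polynomial, then it is annihilated by a product $\prod_{i=1}^r(z^{v_i}-1)$ with all $v_i\in\Z^d\setminus\{0\}$.
\end{theo}

\begin{theo}[\cite{FMM} for $r\ge3$, \cite{Zh} for $r=2$]\label{tile}
For every $r\ge2$ there are finite sets $E,F\subset\Z^r$ and an integer $g\ge2$ such that $E\oplus F$ is a complete residue system modulo $g\Z^r$ and $F$ is not spectral.
\end{theo}

These examples are non-spectral tiles of finite groups with $r$ cyclic factors, lifted to $\Z^r$ by the transference theorem of \cite{KM}. The lifts tile periodically, which gives the form stated here.

\subsection{A coding of the measure}
Let $\widetilde X$ be the compact space of sequences $(s_j,b_j)_{j\ge1}$ with $1\le s_j\le n$ and $b_j\in\B_{s_j}$, equipped with the uniform product measure. Let $X$ be the probability space obtained by forgetting $b_1$. For $\omega=(s_1;s_2,b_2;s_3,b_3;\dots)\in X$, put
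$$\sigma\omega=(s_2;s_3,b_3;\dots),\qquad y(\omega)=\sum_{j\ge1}R^{-j}(a_{s_j}+b_{j+1}),$$
and let $\pi(\omega)\in\T^d$ be the class of $y(\omega)$. Then $x=b_1+y$ has law $\mu$ on $\widetilde X$, and
\begin{equation}\label{shift}
Ry=a_{s_1}+b_2+y\circ\sigma,\qquad \pi\circ\sigma=R\pi .
\end{equation}
The shift $\sigma$ preserves the measure. Every $\omega$ has $q^k$ preimages under $\sigma^k$, and they are equally likely given $\omega$. By \eqref{shift},
\begin{equation}\label{pre}
\{R^ky(\eta):\sigma^k\eta=\omega\}=y(\omega)+\B_{s_1}+\D_{k-1}+R^{k-1}\A .
\end{equation}
The elements of $\A\oplus\B_s$ are incongruent modulo $R\Z^d$, so $\pi$ is injective on $\sigma^{-1}\omega$. By induction it is injective on $\sigma^{-k}\omega$. Equivalently, the $q^k$ vectors in \eqref{pre} are incongruent modulo $R^k\Z^d$.

\begin{lem}\label{fib}
There is a set $X_0\subset X$ of full measure such that, if $\omega\in X_0$, $\omega'\in X$ and $\pi(\omega)=\pi(\omega')$, then $\pi(\sigma^{-k}\omega)=\pi(\sigma^{-k}\omega')$ for all $k\ge1$.
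\end{lem}

\begin{proof}
We first bound the fibres of $\pi$. Fix $t\in\T^d$ and let $\pi(\omega)=t$. Since the vectors in \eqref{pre} are incongruent, the coordinates $s_1,\dots,s_{k+1}$ and $b_2,\dots,b_{k+1}$ of $\omega$ are determined by the pair $(s_{k+1},y(\sigma^k\omega))$. The point $y(\sigma^k\omega)$ lies in the bounded set $y(X)$ and in the class $R^kt$. The number of such pairs is therefore bounded independently of $k$ and $t$.

Hence $\kappa(\omega)=\#\pi^{-1}(\pi(\omega))$ is bounded. It is measurable, because each set $\{\kappa\ge j\}$ is the projection of a countable union of compact sets.

The shift maps the fibre of $\omega$ injectively into that of $\sigma\omega$, so $\kappa\le\kappa\circ\sigma$. Both sides have the same integral, so they agree outside a null set $Z$. Let $X_0$ consist of the points having no iterated preimage in $Z$. It has full measure.

Let $\omega\in X_0$ and $\sigma^k\eta=\omega$. Then $\kappa(\eta)=\kappa(\omega)$, so $\sigma^k$ maps the fibre of $\eta$ onto the fibre of $\omega$. Thus $\omega'=\sigma^k\eta'$ for some $\eta'$ with $\pi(\eta')=\pi(\eta)$. This gives $\pi(\sigma^{-k}\omega)\subset\pi(\sigma^{-k}\omega')$, and both sets have $q^k$ elements.
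\end{proof}

\begin{lem}\label{rig}
Suppose that, for $\omega,\omega'$ in a set of full measure,
\begin{equation}\label{same}
\pi(\omega)=\pi(\omega')\quad\Longrightarrow\quad \B_{s_1}+y(\omega)=\B_{s_1'}+y(\omega').
\end{equation}
Then $\pi$ is injective on a set of full measure.
\end{lem}

\begin{proof}
We may assume that $\sigma$ maps the given set into itself. Let $\omega,\omega'$ belong to it and satisfy $\pi(\omega)=\pi(\omega')$. Applying \eqref{same} to $\sigma\omega$ and $\sigma\omega'$, we find $b\in\B_{s_2}$ with $b_2'+y(\sigma\omega')=b+y(\sigma\omega)$. By \eqref{shift},
$$(a_{s_1}+b_2)-(a_{s_1'}+b)=R\big(y(\omega)-y(\omega')\big)\in R\Z^d .$$
Both terms on the left belong to $\A\oplus\B_{s_2}$. Hence $s_1=s_1'$, $b_2=b$ and $y(\omega)=y(\omega')$. The same holds for all shifts of $\omega$ and $\omega'$. Then \eqref{shift} also gives $b_j=b_j'$ for all $j\ge2$.
\end{proof}

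\subsection{Ruelle transfer operator}
Let $\HH=L^2(X)$ and $e_\xi=e(\langle\xi,y\rangle)\in\HH$. Define
$$\RR f(\omega)=\frac1q\sum_{\sigma\eta=\omega}f(\eta),\qquad V_{k,\gamma}f=e_\gamma\cdot(f\circ\sigma^k)\quad(k\ge0,\ \gamma\in\Z^d).$$
Each $V_{k,\gamma}$ is an isometry, with adjoint $f\mapsto\RR^k(\overline{e_\gamma}f)$. For $m\in\Z^d$, \eqref{shift} gives
\begin{equation}\label{V}
V_{k,\gamma}e_m=e_{\gamma+S^km},\qquad V_{k,\gamma}V_{j,m}=V_{k+j,\gamma+S^km}.
\end{equation}
For ordinary Hadamard triples these are the usual Cuntz isometries; see, e.g., \cite{DPS}.

Call a finite set $\Gamma\subset\Z^d$ \emph{$k$-complete} if $\HH$ is the orthogonal sum of the spaces $V_{k,\gamma}\HH$, $\gamma\in\Gamma$. In that case the functions $e_\gamma=V_{k,\gamma}1$ are orthonormal. For $\xi\in\R^d$, let
$$\K_\xi=\{v(s_1)e_\xi:\ v:\{1,\dots,n\}\to\C\}.$$

\begin{lem}\label{ruelle}
\begin{enumerate}
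\item[(i)] If $\Gamma$ is $k$-complete, then $\Gamma+S^k\LL$ is $(k+1)$-complete. Also, $\Gamma$ remains $k$-complete when its elements are changed modulo $S^k\Z^d$.
\item[(ii)] $V_{k,\gamma}^*\K_\xi\subset\K_{S^{-k}(\xi-\gamma)}$.
\item[(iii)] $\|V_{k,\gamma}^*f\|\to|\langle f,e_\gamma\rangle|$ as $k\to\infty$, for fixed $f\in\HH$ and $\gamma\in\Z^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $\sigma^{-1}\omega$, the function $y$ takes the values $R^{-1}(y(\omega)+\A\oplus\B_{s_1})$. Since $(R,\A\oplus\B_{s_1},\LL)$ is a Hadamard triple, the matrix $q^{-1/2}(e_\ell(\eta))$, with $\ell\in\LL$ and $\eta\in\sigma^{-1}\omega$, is unitary. Hence $\LL$ is $1$-complete. Both assertions now follow from \eqref{V}, because $V_{0,m}$ is unitary.

(ii) We have $\RR(v(s_1)e_\xi)=v'(s_1)e_{S^{-1}\xi}$, where
$$v'(s)=\frac1q\sum_{i=1}^n\sum_{b\in\B_s}v(i)\,e(\langle S^{-1}\xi,a_i+b\rangle).$$
Iterate this, starting from $\overline{e_\gamma}\K_\xi=\K_{\xi-\gamma}$.

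(iii) If $h$ depends on finitely many coordinates, then $\RR^kh=\int h$ for large $k$. By density, $\RR^kh\to\int h$ for all $h\in\HH$. Take $h=\overline{e_\gamma}f$.
\end{proof}

To see the relation with \cite{AFJ}, average $e(\langle\xi,x\rangle)$ over $b_1$. The result is
\begin{equation}\label{fxi}
f_\xi=\overline{M_{\B_{s_1}+y}(\xi)}\in\K_\xi,\qquad \|f_\xi\|^2=\frac1n\sum_s|M_{\B_s}(\xi)|^2 .
\end{equation}
The identity $\sum_{\ell\in\LL}\|V_{1,\ell}^*f_\xi\|^2=\|f_\xi\|^2$ is the normalization used there. The direction of $f_\xi$ need not have a limit at a common zero of the masks. The unit spheres of the spaces $\K_\xi$, however, vary continuously, and the next proof needs no more. Its stage-by-stage modification of the frequencies follows \cite{DHL}.

\begin{prop}\label{onb}
If $\{e_m:m\in\Z^d\}$ spans a dense subspace of $\HH$, then it contains an orthonormal basis of $\HH$.
\end{prop}

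\begin{proof}
Put $\rho=1+\max_{\ell\in\LL}|\ell|\sum_{j\ge1}\|S^{-j}\|$. The unit vectors of $\bigcup_{|\xi|\le\rho}\K_\xi$ form a compact subset of $\HH$. On this set the function $h\mapsto\sup_m|\langle h,e_m\rangle|$ is continuous and positive. So there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{pos}
\text{each }h\in\K_\xi\text{ with }|\xi|\le\rho\text{ satisfies }|\langle h,e_m\rangle|\ge\varepsilon\|h\|\text{ for some }m\in\Z^d .
\end{equation}

Let $\Gamma$ be $k$-complete, let $f=e_{m_0}$ with $m_0\in\Z^d$, and put
$$\Delta(f,\Gamma)=\|f\|^2-\sum_{\gamma\in\Gamma}|\langle f,e_\gamma\rangle|^2 .$$
For $j\ge1$, the set $\Gamma'=\Gamma+S^k\LL+\dots+S^{k+j-1}\LL$ is $(k+j)$-complete and contains $\Gamma$. Write $h_\gamma=V_{k+j,\gamma}^*f$, so that $\sum_{\gamma\in\Gamma'}\|h_\gamma\|^2=\|f\|^2$.

Take $j$ large. By Lemma \ref{ruelle}(ii), every $h_\gamma$ with $\gamma\in\Gamma'$ lies in some $\K_\xi$ with $|\xi|\le\rho$. By Lemma \ref{ruelle}(iii), applied to the finitely many $\gamma\in\Gamma$,
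$$\sum_{\gamma\in\Gamma'\setminus\Gamma}\|h_\gamma\|^2\ge\tfrac12\Delta(f,\Gamma).$$
For each $\gamma\in\Gamma'\setminus\Gamma$, choose $m_\gamma$ for $h_\gamma$ as in \eqref{pos}, and replace $\gamma$ by $\gamma+S^{k+j}m_\gamma$. The new set $\Gamma''$ is $(k+j)$-complete and contains $\Gamma$. Since $\langle f,e_{\gamma+S^{k+j}m_\gamma}\rangle=\langle h_\gamma,e_{m_\gamma}\rangle$, we obtain
$$\Delta(f,\Gamma'')\le(1-\varepsilon^2/2)\,\Delta(f,\Gamma).$$

Start from the $0$-complete set $\{0\}$ and repeat this step, using each $m_0\in\Z^d$ infinitely often. The union of the resulting increasing sets gives an orthonormal family whose closed span contains every $e_{m_0}$.
\end{proof}

\section{Proof of Theorems \ref{thA}, \ref{thB} and \ref{thC}}\label{s3}

\subsection{Proof of Theorem \ref{thA}}
We show that (i) and (ii) are both equivalent to
\begin{enumerate}
\item[(iii)] $\pi$ is injective on a subset of $X$ of full measure.
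\end{enumerate}
By inner regularity, the subset may be taken to be a countable union of compact sets.

\medskip
\noindent\textbf{Proof of (iii) $\Rightarrow$ (i).}
Every element of $\HH$ is a function of $\pi$, so the $e_m$ span a dense subspace. Proposition \ref{onb} gives an orthonormal basis $\{e_\gamma\}_{\gamma\in\Gamma}$ of $\HH$ with $\Gamma\subset\Z^d$.

Given $\omega\in X$, the coordinate $b_1$ is uniform in $\B_{s_1}$, and $(R,\B_{s_1},\LL_2)$ is a Hadamard triple. Therefore
$$L^2(\widetilde X)=\bigoplus_{\ell\in\LL_2}e(\langle S^{-1}\ell,x\rangle)\,\HH .$$
Since $e_\gamma=e(\langle\gamma,x\rangle)$, the functions $e(\langle S^{-1}\ell+\gamma,x\rangle)$ form an orthonormal basis of $L^2(\widetilde X)$. They are functions of $x$, so they also form one of $L^2(\mu)$.

\medskip
\noindent\textbf{Proof of (i) $\Rightarrow$ (iii).}
Averaging over $b_1$ is the orthogonal projection of $L^2(\widetilde X)$ onto $\HH$. It sends $e(\langle S^{-1}\ell+\gamma,x\rangle)$ to $e_\gamma$ if $\ell=0$, and to $0$ if $\ell\in\LL_2\setminus\{0\}$. By (i), each function $f_\xi$ in \eqref{fxi} therefore agrees almost everywhere with a function of $\pi$. The values $f_\xi(\omega)$, $\xi\in\mathbb Q^d$, determine the set $\B_{s_1}+y(\omega)$. Hence \eqref{same} holds on a set of full measure, and Lemma \ref{rig} applies.

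\medskip
\noindent\textbf{Proof of (ii) $\Leftrightarrow$ (iii).}
As $\J$ is countable, (ii) says that there is a Borel set $G$ with $\mu(G)=1$ whose translates by $\J$ are pairwise disjoint. By \eqref{shift}, $Ry-a_{s_1}$ has law $\mu$ and is independent of $s_1$.

Given such a $G$, we have $Ry\in G+a_{s_1}$ almost everywhere. Suppose that $\omega$ and $\omega'$ both have this property and that $y(\omega')=y(\omega)+m$ with $m\in\Z^d$. Then $G+a_{s_1}+Rm$ meets $G+a_{s_1'}$. Hence $s_1=s_1'$ and $m=0$, and Lemma \ref{rig} gives (iii).

Conversely, let $\pi$ be injective on a full-measure countable union of compact sets $X_1$. Then
$$G=\bigcap_{s=1}^n\{Ry(\omega)-a_s:\ \omega\in X_1,\ s_1=s\}$$
has $\mu(G)=1$. If $G+a_s+Rm$ meets $G+a_{s'}+Rm'$, then $y(\omega)+m=y(\omega')+m'$ for some $\omega,\omega'\in X_1$ with $s_1=s$ and $s_1'=s'$. Thus $\omega=\omega'$, $s=s'$ and $m=m'$. \qed

\subsection{Proof of Theorem \ref{thB}}
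For $\xi\in\bigcup_kS^{-k}\Z^d$, put
$$\Pi(\xi)=\prod_{j\ge0}M_\D(S^j\xi).$$
All but finitely many factors equal $1$. Let $\Omega$ be the set of such $\xi$ with $\Pi(\xi)\ne0$, and note that $0\in\Omega$.

\begin{lem}\label{dense}
Under the hypothesis of Theorem \ref{thB}, no nonzero trigonometric polynomial with integer frequencies vanishes on $\Omega$.
\end{lem}

\begin{proof}
Choose linearly independent $m_1,\dots,m_d\in\Z^d$ with $\widehat\mu(m_i)\ne0$. Let $\xi\in\Omega$, say $S^{l}\xi\in\Z^d$. As $k\to\infty$,
$$\Pi(\xi+S^{-k}m_i)=\prod_{j=0}^{l-1}M_\D(S^j\xi+S^{j-k}m_i)\prod_{j=1}^{k-l}M_\D(S^{-j}m_i)\longrightarrow\Pi(\xi)\,\widehat\mu(m_i)\ne0 .$$
So $\xi+S^{-k}m_i\in\Omega$ for all $k$ beyond a threshold that may depend on $\xi$.

Let $\mathcal P$ be the space of trigonometric polynomials with frequencies in a fixed finite subset of $\Z^d$. Let $\mathcal P_\Omega$ consist of those vanishing on $\Omega$, and $\mathcal P_K$ of those vanishing at $S^{-k}m_i$ for all $k\ge K$ and all $i$. The subspaces $\mathcal P_K$ increase with $K$, so they are constant from some $K_0$ on.

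If $p\in\mathcal P_\Omega$ and $\xi\in\Omega$, then $p(\xi+\cdot)$ lies in $\mathcal P_K$ for large $K$, hence in $\mathcal P_{K_0}$. Thus translation by $S^{-k}m_i$ maps $\mathcal P_\Omega$ into itself for every $k\ge K_0$. It does so bijectively, since the dimension is finite. Consequently, each $p\in\mathcal P_\Omega$ vanishes on the lattices $S^{-k}(\Z m_1+\dots+\Z m_d)$, $k\ge K_0$. Their union is dense in $\R^d$, so $p=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thB}.}
Let $\xi=S^{-k}m$ with $m\in\Z^d$ and $k\geq1$. Since $S^k\xi\in\Z^d$, we have $M_\A(S^{k-1}\xi)=M_\D(S^{k-1}\xi)$. Hence \eqref{pre} gives
$$\RR^k\overline{e_m}(\omega)=M_{\B_{s_1}+y(\omega)}(\xi)\,\Pi(\xi).$$
The left side is the average of a character of $\T^d$ over the set $\pi(\sigma^{-k}\omega)$.

Let $\omega,\omega'\in X_0$ satisfy $\pi(\omega)=\pi(\omega')$, and put $u=y(\omega)-y(\omega')\in\Z^d$. By Lemma \ref{fib}, the left side takes the same value at $\omega$ and $\omega'$. So $M_{\B_{s_1}+u}-M_{\B_{s_1'}}$ vanishes on $\Omega$, and Lemma \ref{dense} gives $\B_{s_1}+u=\B_{s_1'}$. This is \eqref{same}. By Lemma \ref{rig}, condition (iii) holds, and (i) follows. \qed

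\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $W$ be the orthogonal complement of $\{m\in\Z^d:\widehat\mu(m)\neq0\}$, and suppose that $W\ne\{0\}$. This subspace is rational. It is $R$-invariant, because $\widehat\mu(Sm)=\widehat\mu(m)$ for $m\in\Z^d$.

The image of $\mu$ in $\T^d$ has Fourier coefficients $\widehat\mu(m)$, so it is invariant under the subtorus $\T_W=W/(W\cap\Z^d)$. The same is true of its support $\pi(X)$. For $\omega\in X_0$, Lemma \ref{fib} shows that
$$\{t\in\pi(X):Rt=\pi(\omega)\}=\pi(\sigma^{-1}\omega).$$
This set has $q$ elements, and it is a union of cosets of the kernel of $R$ on $\T_W$. That kernel has order $|\det R|_W|$. Hence $p(0)\mid q$ for every irreducible factor $p$ of the characteristic polynomial of $R|_W$, contrary to the hypothesis. So $W=\{0\}$, and Theorem \ref{thB} applies. \qed

\subsection{Proof of Theorem \ref{thC}}
We have $q\le|\det R|$, and Corollary \ref{cor} covers the case $q<|\det R|$. Assume $q=|\det R|$. Then each $\A\oplus\B_s$ is a complete residue system modulo $R\Z^d$.

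\emph{Normalization.} Replacing $(a_s,\B_s)$ by $(a_s+Rb,\B_s-b)$ with $b\in\B_s$, we may assume $0\in\B_s$ for all $s$. Translating $\D$, we may assume $0\in\A$. By irreducibility, the smallest $R$-invariant group containing $\A$ and all the $\B_s$ is a full-rank lattice $Q\Z^d$.

Passing to $(Q^{-1}RQ,Q^{-1}\D,Q^T\LL_1\oplus Q^T\LL_2)$ changes none of the Hadamard matrices and replaces $\mu$ by a linear image. So we may assume that
\begin{equation}\label{gen}
\text{the sets }R^i\A\text{ and }R^i\B_s\ \ (i\ge0,\ 1\le s\le n)\text{ generate }\Z^d .
\end{equation}

Since $\B_s\oplus\J=\Z^d$ for all $s$, we have $\J=\D\oplus R\J$. It follows that $\#\D_i=q^i$ and $\D_i+R^i\Z^d=\J$ for all $i\ge1$. Take $T$, $k$ and $\Lambda$ from Theorem \ref{LW}, and put $U=R^k$. For every $j\ge1$,
\begin{equation}\label{rep}
\Lambda=\mathcal E_j\oplus U^j\Lambda,
\end{equation}
where $\mathcal E_j$ is an integer translate of $\D_{kj}$. We will show that $\Lambda$ is a translate of $\J$.

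\emph{Step 1: $\Lambda$ is periodic.} Let $I$ be the ideal of Laurent polynomials that annihilate $1_\Lambda$. For almost every $t$, the finite set $F_t=\{m\in\Z^d:t+m\in T\}$ satisfies $1_{F_t}*1_\Lambda=1$ on $\Z^d$. Thus $I\neq0$, and by Theorem \ref{KS} it contains a product $\prod_i(z^{v_i}-1)$ with all $v_i\ne0$.

The product $\prod_i(z^{U^jv_i}-1)$ annihilates $1_{U^j\Lambda}$. By \eqref{rep}, it also belongs to $I$.

Let $\mathfrak p\supset I$ be a prime ideal. For each $j$ there is an index $i(j)$ such that $U^jv_{i(j)}$ belongs to the group $\{v\in\Z^d:z^v-1\in\mathfrak p\}$. By van der Waerden's theorem, $i(j)$ takes a constant value $i$ on some progression $j_0,j_0+h,\dots,j_0+(d-1)h$ with $h\geq1$. The $d$ vectors $U^{j_0+lh}v_i$ are linearly independent, because $U^h$ has irreducible characteristic polynomial. So this group has finite index in $\Z^d$.

There are only finitely many minimal primes over $I$. Hence, for every $v$ in some subgroup of finite index, a power of $z^v-1$ annihilates $1_\Lambda$. A bounded polynomial sequence is constant, so every such $v$ is a period of $\Lambda$.

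\emph{Step 2: identification of $\Lambda$.} Let $P$ be the lattice of all periods of $\Lambda$. By \eqref{rep}, $UP\subset P$. Write $\Z^d/P=G_0\oplus G_1$, where $U$ is nilpotent on $G_0$ and bijective on $G_1$. Let $\varphi:\Z^d\to G_1$ be the projection.

For large $j$, \eqref{rep} gives
$$\Lambda\bmod P=(\mathcal E_j\bmod P)+U^j\varphi(\Lambda),\qquad \varphi(\Lambda)=\varphi(\mathcal E_j)+U^j\varphi(\Lambda).$$
The sets $\varphi(\Lambda)$ and $U^j\varphi(\Lambda)$ have the same size. So the second identity shows that $U^j\varphi(\Lambda)$ is invariant under $\varphi(\mathcal E_j-\mathcal E_j)$. By the first identity, so is $\Lambda\bmod P$. As $P$ contains all periods, $\varphi$ vanishes on $\mathcal E_j-\mathcal E_j$.

Letting $j\to\infty$, we see that $\varphi$ vanishes on $R^i\A$ and $R^{i+1}\B_s$ for all $i\ge0$. It also vanishes on $\B_s$, since it vanishes on $U\B_s$ and $U$ is injective on $G_1$. By \eqref{gen}, $G_1=0$.

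Therefore $U^j\Z^d\subset P$ for large $j$, and $\Lambda=\mathcal E_j+U^j\Z^d$ is a translate of $\J$. Thus $T+\J$ is a tiling, and Theorem \ref{thA} shows that $\mu$ is spectral. \qed

\section{Examples and the failure of spectrality}\label{s4}

\subsection{An example}

\begin{exam}\label{ex}
{\rm Let $R=6I_2$, $\A=\{0,1,2\}\times\{0\}$, $\LL_1=\{0,2,4\}\times\{0\}$ and $\LL_2=\{0\}\times\{0,2,4\}$. Let $\B_1,\B_2,\B_3\subset\Z^2$ be any three-point sets whose second coordinates are distinct modulo $3$. Each $\A\oplus\B_s$ is a complete residue system modulo $3\Z^2$, so we have a product-form Hadamard triple with $q=9$. Since $6\nmid9$, Corollary \ref{cor} shows that $\mu$ is spectral. The digits are not distinct modulo $6\Z^2$, so \cite{DHL} does not apply to $(R,\D)$.

For $\B_1=\{(0,0),(0,1),(0,2)\}$ and $\B_2=\B_3=\{(0,0),(1,1),(0,2)\}$, the masks correspond to the coprime polynomials $1+z_2+z_2^2$ and $1+z_1z_2+z_2^2$. They have common zeros at $\xi=(0,\pm\frac13)$, which no division removes.}
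\end{exam}

\subsection{Proof of Theorem \ref{thD}}
The Hadamard conditions see the digits only modulo $N$, whereas the measure depends on their actual size. We stack translates of a non-spectral tile so that they form a spectral set modulo $N$. We then stretch the tile until the translations become negligible.

Stacking along an extra coordinate goes back to \cite{KM}. Pairing a tile with its complement to obtain a spectral set is the idea of Somlai's example \cite{So}. The averaging in the next lemma is also adapted from \cite{KM}.

\begin{lem}\label{lim}
Let $B\subset\Z^d$ have $\alpha$ elements. Let $\nu_k$ be compactly supported spectral measures with densities at most $1/\alpha$. If $\nu_k$ converges weakly to the normalized Lebesgue measure $\nu$ on $B+[0,1]^d$, then $B$ is spectral.
\end{lem}

\begin{proof}
Choose $\theta\in(0,1)$ with $\alpha\theta^d>\alpha-1$, and put $C=[0,\theta]^d$. Let $\Lambda_k$ be a spectrum of $\nu_k$. Integrate the identity of Theorem \ref{JP} over $C$. By Plancherel's theorem, $\int|\widehat{\nu_k}|^2\le1/\alpha$, so
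$$\theta^d=\int_{\R^d}|\widehat{\nu_k}(\xi)|^2\,\#\big(\Lambda_k\cap(\xi-C)\big)\,d\xi\le\frac1\alpha\sup_\xi\#\big(\Lambda_k\cap(\xi-C)\big).$$
After a translation, $\Lambda_k$ therefore has at least $\alpha$ points in $C$. Choose $\alpha$ of them. Along a subsequence they converge to points $\lambda_1,\dots,\lambda_\alpha\in C$.

Since $\widehat{\nu_k}\to\widehat\nu$ locally uniformly, $\widehat\nu(\lambda_i-\lambda_j)=0$ for $i\ne j$. Now $\widehat\nu=M_B\cdot\widehat{1_{[0,1]^d}}$, and the second factor has no zero in $(-1,1)^d$. Hence $M_B(\lambda_i-\lambda_j)=0$ for $i\ne j$. So $\{\lambda_1,\dots,\lambda_\alpha\}$ is a spectrum of $B$.
\end{proof}

Theorem \ref{thD} follows from Theorem \ref{tile} and the next proposition.

\begin{prop}\label{cons}
Let $r\ge1$ and $g\ge2$, and let $E\oplus F$ be a complete residue system modulo $g\Z^r$ with $F$ not spectral. For every sufficiently large multiple $N$ of $g^r$, there is a product-form Hadamard triple in $\R^{1+r}$, with $R=NI$ and all $\B_s$ equal, whose measure is the normalized Lebesgue measure on a non-spectral tile.
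\end{prop}

\begin{proof}
Write $[l]=\{0,\dots,l-1\}$, $F=\{f_i:i\in[\alpha]\}$ and $E=\{u_i:i\in[\beta]\}$, so that $\alpha\beta=g^r$. Put $c=g^{r-1}$ and $N=g^rk$ with $k\ge1$. Define
$$H=[c]^r+cE+cg[k]^r .$$
Then $H\oplus cF$ is a complete residue system modulo $N\Z^r$. Also let
$$Y=\{(y_1+gy_2+\dots+g^{r-1}y_r,\ y_2,\dots,y_r):\ y_1,\dots,y_r\in[g]\}.$$
This is a complete residue system modulo $g\Z^r$, and its first coordinates run through $[g^r]$. With $\mathbf e_1=(1,0,\dots,0)\in\Z^r$, define the following subsets of $\Z\times\Z^r$:
\begin{align*}
\A&=\{(t,\ (N+1)w+cf_i-t\mathbf e_1):\ t=\beta(i+\alpha j),\ i\in[\alpha],\ j\in[k],\ w\in H\},\\
\B&=\{(i',\ (N+1)cf+cu_{i'}):\ i'\in[\beta],\ f\in F\},\\
\LL_1&=\{(h+v_1,\ v):\ h\in[k],\ v=(v_1,\dots,v_r)\in[N]^r\},\\
\LL_2&=\{0\}\times kY .
\end{align*}
Let $\D=\A+N\B$.

\emph{Step 1: the Hadamard conditions.} We have $\#\A=\#\LL_1=kN^r$. Modulo $N$, the inner product of an element of $\A$ with $(h+v_1,v)$ is
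$$\beta(i+\alpha j)h+\langle w+cf_i,v\rangle .$$
Consider the sum over $\A$ attached to a difference $(h,v)\ne0$ of two parameter pairs. If $h\ne0$, it contains the factor $\sum_{j\in[k]}e(jh/k)=0$. If $h=0$, then $v\not\equiv0\pmod N$, and the sum vanishes because $H\oplus cF$ is a complete residue system. So $(NI,\A,\LL_1)$ is a Hadamard triple.

The inner product of an element of $\B$ with $(0,ky)$, $y\in Y$, divided by $N$, equals $\langle f+u_{i'},y\rangle/g$ modulo $1$. Both $E\oplus F$ and $Y$ are complete residue systems modulo $g\Z^r$. So $(NI,\B,\LL_2)$ is a Hadamard triple.

In $\A+\B$, the first coordinate $t+i'$ runs through $[N]$ and determines $t$ and $i'$. When these are fixed, the other coordinates run through a translate of $H\oplus cF$ modulo $N$. Hence $\A\oplus\B$ is a complete residue system modulo $N\Z^{1+r}$.

For an element $(h+v_1,v+ky)$ of $\LL_1+\LL_2$, the second scalar coordinate minus the first is $k\langle y,\mathbf e_1\rangle-h$. Its residue modulo $N$ determines $y$ and $h$, and then the residue of $v+ky$ determines $v$. There are $N^{1+r}$ such elements, so $\LL_1\oplus\LL_2$ is also a complete residue system.

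Thus $(NI,\D,\LL_1\oplus\LL_2)$ is a product-form Hadamard triple. As in the proof of Theorem \ref{thC}, Theorem \ref{LW} shows that $\mu$ is the normalized Lebesgue measure on a tile.

\emph{Step 2: the shape of the measure.} Let $\nu_k$ be the image of $\mu$ under the map $(t,w)\mapsto(t/\beta,\,w/(N+1))$. Below, implied constants depend only on $E$, $F$, $g$ and $r$. We have
$$\D=\D'\oplus\big(\{0\}\times(N+1)(H+NcF)\big),$$
where $\D'$ consists of the vectors $(t+Ni',\ cf_i-t\mathbf e_1+Ncu_{i'})$. Consequently,
$$\nu_k=\tau_k*(\delta_0\times\rho_k),\qquad \rho_k=\mu_{NI,H+NcF}=\delta_{cF}*\mu_{NI,H+cF},$$
where $\tau_k$ is the image of $\mu_{NI,\D'}$ under the same map.

The first marginal of $\mu_{NI,\D'}$ is $\mu_{N,\beta[\alpha k]+N[\beta]}=\delta_{[\beta]}*\mu_{N,[N]}$, which is uniform on $[0,\beta]$. So the first marginal of $\tau_k$ is uniform on $[0,1]$. The other coordinates of the digits in $\D'$ are $O(N)$. Hence $\tau_k$ is supported within distance $O(1/N)$ of $[0,1]\times\{0\}$.

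The set $H+cF$ lies within distance $O(1)$ of $[0,N]^r$. Hence $\rho_k$ is supported within distance $O(1/N)$ of $cF+[0,1]^r$.

Since $H\oplus cF$ is a complete residue system, the Fourier transform of $\mu_{NI,H+cF}$ vanishes on $\Z^r\setminus\{0\}$. The $\Z^r$-translates of this measure therefore add up to Lebesgue measure. As $cF\oplus(H+N\Z^r)=\Z^r$, the translates of $\rho_k$ by $H+N\Z^r$ add up to $1/\alpha$ times Lebesgue measure. In particular, $\rho_k$ has density at most $1/\alpha$.

For a Borel set $Z\subset\R\times\R^r$ with sections $Z_t$, we obtain
$$\nu_k(Z)=\int\rho_k(Z_t-w)\,d\tau_k(t,w)\le\frac1\alpha\int_0^1|Z_t|\,dt\le\frac{|Z|}{\alpha}.$$

\emph{Step 3: non-spectrality.} Put $B=\{0\}\times cF$. By Step 2, every weak limit point of $(\nu_k)$ has density at most $1/\alpha$ and is supported in $B+[0,1]^{1+r}$. This set has measure $\alpha$, so $\nu_k$ converges weakly to its normalized Lebesgue measure.

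If $\nu_k$ were spectral for infinitely many $k$, Lemma \ref{lim} would make $B$ spectral, and hence $F$ as well. So $\nu_k$, and with it $\mu$, is not spectral for large $k$.
\end{proof}

Proposition \ref{cons} allows $r=1$, and every finite tile of $\Z$ tiles periodically. A positive answer to Problem \ref{p1} in the plane would therefore imply that every finite tile of $\Z$ is spectral.

\end{document}
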